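\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[Estimates for the maximal functions]{An elementary proof of the Dom\'inguez--Tikhonov estimates for the maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dom\'inguez and Tikhonov that sharpens DeVore's inequality between the sharp maximal function and the moduli of smoothness. All four inequalities of that theorem are obtained for the full range of parameters, including the Lorentz spaces $L_{p,q}$ with $q<1$. For $p>1$ they follow from a single rearrangement estimate, which also yields the embedding $\dot B^{d/p}_\infty L_{p,\infty}(\R^d)\hookrightarrow\BMO(\R^d)$. For $p=1$ they follow from a telescoping sum and the Loomis--Whitney inequality. The argument uses no interpolation, duality or Fourier analysis.
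\end{abstract}

\maketitle

\section{Notation}

We write $|E|$ for the Lebesgue measure of a set $E$, and $\N_0=\N\cup\{0\}$. All cubes have sides parallel to the axes. The constants implied by $\lesssim$ depend only on $d,k,p,q$.

Let $f^*$ be the non-increasing rearrangement of a function $f$ on $\R^d$, and let
\begin{equation}\label{ss}
f^{**}(s)=\frac1s\int_0^s f^*(v)\,dv=\sup_{|E|=s}\frac1s\int_E|f|,\qquad s>0;
\end{equation}
see \cite[Chapter 2, Section 3]{BS}. Thus, for fixed $s$, the map $f\mapsto f^{**}(s)$ is a translation invariant norm on $L_1+L_\infty$, and it obeys Minkowski's integral inequality. As $s$ grows, $f^{**}(s)$ decreases and $sf^{**}(s)$ increases to $\|f\|_1$.

\subsection{Maximal functions}
With $f_Q=\frac1{|Q|}\int_Qf$, put
\[
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f|,\qquad
f^{\#}(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f-f_Q|,
\]
and $\|f\|_{\BMO}=\|f^{\#}\|_\infty$. We use the weak type $(1,1)$ of $M$ in its rearrangement form \cite[Chapter 3, Theorem 3.8]{BS}:
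\begin{equation}\label{HL}
(Mf)^*(s)\lesssim f^{**}(s),\qquad s>0.
\end{equation}

\subsection{Function spaces}
Let $1<p<\infty$ and $0<q\le\infty$. For $\varphi\ge0$ on $(0,\infty)$ set
\[
\|\varphi\|_{p,q}=\Big(\int_0^\infty\big(s^{1/p}\varphi(s)\big)^q\,\frac{ds}s\Big)^{1/q},
\]
with a supremum when $q=\infty$. The Lorentz space $L_{p,q}(\R^d)$ has the quasi-norm $\|f\|_{L_{p,q}}=\|f^*\|_{p,q}$. Hardy's inequality
\begin{equation}\label{Hardy}
\|f^{**}\|_{p,q}\lesssim\|f\|_{L_{p,q}}
\end{equation}
holds for all these $p$ and $q$. Indeed, $f^{**}(s)\le\sum_{j\ge1}2^{-j}f^*(2^{-j}s)$, the $j$-th term has quasi-norm $2^{-j(1-1/p)}\|f\|_{L_{p,q}}$, and $\|\cdot\|_{p,q}^{\min\{q,1\}}$ is subadditive. In particular, $L_{p,q}\subset L_1+L_\infty$.

Let $T_hf(x)=f(x+h)$ and $\Delta_h=T_h-I$. The moduli of smoothness are
\[
\omega_k(f,t)_{p,q}=\sup_{|h|\le t}\|\Delta_h^kf\|_{L_{p,q}},\qquad
\omega_k(f,t)_1=\sup_{|h|\le t}\|\Delta_h^kf\|_1 .
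\]
As in \cite{DT}, the space $\dot B^{d/p}_\infty L_{p,\infty}(\R^d)$ is the completion of $C_0^\infty(\R^d)$ under $\sup_{u>0}u^{-d/p}\omega_k(f,u)_{p,\infty}$, where $k>d/p$.

\subsection{Mixed differences and averages}
Given $f\in L_1+L_\infty$, define
\begin{gather*}
\Omega_k(u,s)=\sup\big\{(\Delta_{h_1}\cdots\Delta_{h_k}f)^{**}(s):\ h_1,\dots,h_k\in[-u,u]^d\big\},\\
W_k(t)=\sup_{u\ge t}\Omega_k(u,u^d).
\end{gather*}
The function $\Omega_k(u,s)$ increases in $u$ and decreases in $s$, while $s\,\Omega_k(u,s)$ increases in $s$. Also $W_k(t)\le2^kf^{**}(t^d)<\infty$. Since $\Delta_{nh}=\sum_{j=0}^{n-1}T_{jh}\Delta_h$, we have
\begin{equation}\label{dil}
\Omega_k(nu,s)\le n^k\,\Omega_k(u,s),\qquad n\in\N.
\end{equation}
Finally, $A_uf(x)$ is the mean of $f$ over $x+[0,u]^d$. Thus $A_u-I$ is the mean of $\Delta_y$ over $y\in[0,u]^d$, and $\|A_uf\|_\infty\le f^{**}(u^d)$ by \eqref{ss}.

\section{Estimates of the maximal functions in terms of differences}

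The starting point is an inequality of DeVore \cite{DeVore} for $f\in L_p(\R)$:
\[
f^{\#*}(t)\lesssim\sup_{u>t}u^{-1/p}\sup_{|h|\le u}\|\Delta_hf\|_p .
\]
For $p=1$, Kolyada \cite{Kolyada} and Kolyada and Lerner \cite{KL} found related bounds with $f^{**}$ on the left. Dom\'inguez and Tikhonov \cite[Theorem 2.1]{DT} strengthened these results as follows.

\begin{thm}[Dom\'inguez--Tikhonov]\label{Main}
Let $k\in\N$ and $t>0$. If $f\in L_{p,q}(\R^d)$, $1<p<\infty$, $0<q\le\infty$, then
\begin{equation}\label{A}
t^{-d/p}\Big(\int_0^{t^d}\big(s^{1/p}f^{\#*}(s)\big)^q\frac{ds}s\Big)^{1/q}
\lesssim\sup_{u>t}u^{-d/p}\omega_k(f,u)_{p,q},\qquad k>d/p,
\end{equation}
and
\begin{equation}\label{B}
\Big(\int_0^{t^d}\big(s^{1/p}f^{\#*}(s)\big)^q\frac{ds}s\Big)^{1/q}
\lesssim\omega_k(f,t)_{p,q},\qquad k\le d/p,
\end{equation}
with suprema on the left when $q=\infty$. If $f\in L_1(\R^d)$, then
\begin{equation}\label{C}
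t^df^{**}(t^d)\lesssim\omega_d(f,t)_1
\end{equation}
and
\begin{equation}\label{D}
t^k\int_{t^d}^\infty s^{-k/d}f^{**}(s)\,ds\lesssim\omega_k(f,t)_1,\qquad k<d.
\end{equation}
\end{thm}

Our aim is to prove this theorem directly. We deduce \eqref{A} and \eqref{B} from the next estimate, in which $p$ and $q$ do not appear.

\begin{thm}\label{Key}
Let $k\in\N$, $t>0$ and $f\in L_1(\R^d)+L_\infty(\R^d)$. Then
\begin{equation}\label{key}
f^{\#*}(t^d)\lesssim W_k(t)\lesssim\sup_{u\ge t}\ \sup_{|h|\le u}(\Delta_h^kf)^{**}(u^d).
\end{equation}
\end{thm}

\begin{rem}
(i) We have not seen \eqref{key} stated elsewhere, but the devices used below are classical. The relation $\Delta_{2h}=2\Delta_h+\Delta_h^2$ is the basis of Marchaud's inequality \cite{Marchaud}. Comparing a function with its local mean is the usual way to bound rearrangements by moduli of continuity; for estimates of this kind see \cite{Kolyada,MM}.

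(ii) For $y=0$, formula \eqref{Kemp} below is Kemperman's identity; see \cite{JS} and \cite[Chapter 5, Section 4]{BS}. Averaging over a free step $y$ is the standard way to compare a modulus of smoothness with its integral version \cite[Chapter 6]{DL}.

(iii) The proof of \eqref{D} adapts to differences of order $k$ the argument by which Fournier \cite[Appendix]{Fournier} derived $\dot W^1_1\hookrightarrow L_{d/(d-1),1}$ from the Loomis--Whitney inequality \cite{LW}; see also \cite[Section 3]{SVS}.
\end{rem}

\section{Applications and discussions}

\subsection{Embedding into BMO}
The improvement of the Stein--Zygmund embedding found in \cite[Theorem 2.4]{DT} is the limit $t\to0$ of \eqref{key}.

\begin{cor}\label{Emb}
Let $1<p<\infty$, $k\in\N$ and $f\in L_1(\R^d)+L_\infty(\R^d)$. Then
\[
\|f\|_{\BMO}\lesssim\sup_{u>0}u^{-d/p}\omega_k(f,u)_{p,\infty}.
\]
Hence $\dot B^{d/p}_\infty L_{p,\infty}(\R^d)\hookrightarrow\BMO(\R^d)$.
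\end{cor}

\subsection{Comparison with the earlier proof}
In \cite{DT} the embedding comes first. It is derived from a theorem of Seeger and Trebels \cite{ST}, the $H_1$--$\BMO$ duality, and a duality theorem for Lorentz--Besov spaces; see \cite{BKO} for another treatment by duality. Inequalities \eqref{A}--\eqref{C} are then obtained case by case. This takes the Jawerth--Torchinsky formula \cite{JT} for the $K$-functional of $(L_{p,q},\BMO)$, the description of $\omega_k$ as a $K$-functional, Holmstedt's formulas, and Sobolev embeddings. Inequality \eqref{D} is quoted there from \cite{Kolyada,DT2}.

None of these results is needed here. Apart from basic properties of rearrangements, the only fact we quote is \eqref{HL}. The range $q<1$, where $L_{p,q}$ is not normable, needs no separate argument, because Minkowski's inequality is applied only to the norms \eqref{ss} and to the $L_1$ norm. The remaining results of \cite{DT}, such as the optimality assertions and the logarithmic Bennett--DeVore--Sharpley inequality, are not considered in this note.

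\section{Proof of Theorem \ref{Key}}

We first bound mixed differences by pure ones.

\begin{lem}\label{Mixed}
Let $f\in L_1+L_\infty$, $k\in\N$, $0<q\le\infty$ and $s,t>0$. Then
\begin{equation}\label{mix}
\Omega_k(t,s)\lesssim\Big(t^{-d}\int_{|z|\le t}\big((\Delta_z^kf)^{**}(s)\big)^q\,dz\Big)^{1/q},
\end{equation}
where for $q=\infty$ the right-hand side means $\sup_{|z|\le t}(\Delta_z^kf)^{**}(s)$.
\end{lem}

\begin{proof}
For $y,h_1,\dots,h_k\in\R^d$ consider the operator
\[
\sum_{j=0}^k(-1)^j\binom kj\,T_{jy}\prod_{i=1}^k\big(T_{(1-j/i)h_i}-I\big).
\]
Every term with $j\ge1$ vanishes, because its factor with $i=j$ is zero. So the operator equals $\Delta_{h_1}\cdots\Delta_{h_k}$. Expanding the product and summing over $j$ first, we get
\begin{equation}\label{Kemp}
\Delta_{h_1}\cdots\Delta_{h_k}=\sum_{J\subset\{1,\dots,k\}}(-1)^{\#J}\,T_{a_J}\Delta^k_{y-b_J},
\end{equation}
where $a_J=\sum_{i\in J}h_i$ and $b_J=\sum_{i\in J}h_i/i$. Therefore, for every $y$,
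\[
(\Delta_{h_1}\cdots\Delta_{h_k}f)^{**}(s)\le\sum_J(\Delta^k_{y-b_J}f)^{**}(s).
\]
Let $n=2kd$ and $h_i\in[-t/n,t/n]^d$, so that $|b_J|\le t/2$. Raise the last inequality to the power $q$ and average over $|y|\le t/2$; if $q=\infty$, take $y=0$. This bounds $\Omega_k(t/n,s)$ by the right-hand side of \eqref{mix}, and \eqref{dil} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Key}]
The second inequality in \eqref{key} is Lemma \ref{Mixed} with $q=\infty$. The first one follows from the two steps below.

\textsc{Step 1: $f^{\#*}(t^d)\lesssim W_1(t)$.}
Let $G_u(y)$ be the mean of $|\Delta_hf(y)|$ over $h\in[-u,u]^d$. By Minkowski's inequality, $G_u^{**}(u^d)\le W_1(t)$ for $u\ge t$.

Take a cube $Q\ni x$ of side $\ell$, and a cube $R\supset Q$ of side $u=\max\{\ell,t\}$. On $R$ we have $|f-f_R|\le2^dG_u$, so
\[
\frac1{|Q|}\int_Q|f-f_Q|\le\frac2{|Q|}\int_Q|f-f_R|\le\frac{2^{d+1}}{|Q|}\int_QG_u .
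\]
The mean of $G_u$ over $Q$ is at most $MG_t(x)$ if $\ell\le t$, and at most $G_\ell^{**}(\ell^d)\le W_1(t)$ if $\ell>t$. Hence $f^{\#}\lesssim MG_t+W_1(t)$, and \eqref{HL} gives
\[
f^{\#*}(t^d)\lesssim G_t^{**}(t^d)+W_1(t)\le2W_1(t).
\]

\textsc{Step 2: $W_m(t)\le2^{d+1}W_{m+1}(t)$ for all $m\in\N$.}
Let $u\ge t$ and $h,h_2,\dots,h_m\in[-u,u]^d$. Put $g=\Delta_{h_2}\cdots\Delta_{h_m}f$, with $g=f$ if $m=1$. Since $\Delta_{2h}=2\Delta_h+\Delta_h^2$,
\[
2\Delta_hg=A_{2u}\Delta_{2h}g+(I-A_{2u})\Delta_{2h}g-\Delta_h^2g .
\]
Apply the norm $(\cdot)^{**}(u^d)$. The first term on the right is pointwise at most $(\Delta_{2h}g)^{**}((2u)^d)\le W_m(t)$ in modulus. Up to sign, each of the other two is a difference of $f$ of order $m+1$ with steps in $[-2u,2u]^d$, or a mean of such differences. So each has norm at most
\[
\Omega_{m+1}(2u,u^d)\le2^d\,\Omega_{m+1}\big(2u,(2u)^d\big)\le2^dW_{m+1}(t).
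\]
Taking the supremum over the steps and over $u\ge t$, we obtain
\[
2W_m(t)\le W_m(t)+2^{d+1}W_{m+1}(t).
\]
As $W_m(t)$ is finite, the claim follows.
\end{proof}

\section{Proofs of Theorem \ref{Main} and Corollary \ref{Emb}}

For $S\subset\{1,\dots,d\}$, let $\pi_S$ be the projection that deletes the coordinates with indices in $S$. The case $p=1$ uses the following form of the Loomis--Whitney inequality, whose proof we recall.

\begin{lem}[\cite{LW}]\label{LWlem}
If $E\subset\R^d$ is bounded and open and $1\le k<d$, then $|E|^{1-k/d}\le\max_{\#S=k}|\pi_SE|$.
\end{lem}

\begin{proof}
We claim that $|E|^{d-1}\le\prod_{i=1}^d|\pi_{\{i\}}E|$. This is clear for $d=2$. For $d>2$, denote the section at $x_d=z$ by a subscript $z$. The bound $|E_z|\le|\pi_{\{d\}}E|$ and induction on $d$ give
\[
|E_z|^{d-1}\le|\pi_{\{d\}}E|\prod_{i<d}\big|(\pi_{\{i\}}E)_z\big|.
\]
Taking the root of order $d-1$, integrating in $z$ and using H\"older's inequality proves the claim. The case $k=1$ follows. Applying it successively in dimensions $d,d-1,\dots,d-k+1$ gives the general case.
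\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\textsc{Case 1: $1<p<\infty$.}
Apply $\|\cdot\|_{p,q}$ to \eqref{mix} in the variable $s$. By Fubini's theorem (an exchange of suprema if $q=\infty$) and \eqref{Hardy},
\begin{equation}\label{Om}
\|\Omega_k(t,\cdot)\|_{p,q}\lesssim\omega_k(f,t)_{p,q},\qquad t>0.
\end{equation}
Since $\Omega_k(t,\cdot)$ decreases, this implies
\begin{equation}\label{Omweak}
\Omega_k(t,u^d)\lesssim u^{-d/p}\omega_k(f,t)_{p,q},\qquad t,u>0.
\end{equation}

Let $0<s\le t^d$. For $s^{1/d}\le u\le t$ we have $\Omega_k(u,u^d)\le\Omega_k(t,s)$. Hence Theorem \ref{Key} gives
\[
f^{\#*}(s)\lesssim W_k(s^{1/d})\le\Omega_k(t,s)+W_k(t),
\]
and so, by \eqref{Om},
\begin{equation}\label{both}
\Big(\int_0^{t^d}\big(s^{1/p}f^{\#*}(s)\big)^q\frac{ds}s\Big)^{1/q}
\lesssim\omega_k(f,t)_{p,q}+t^{d/p}W_k(t).
\end{equation}
By \eqref{Omweak}, $W_k(t)\lesssim\sup_{u\ge t}u^{-d/p}\omega_k(f,u)_{p,q}$. Since $\omega_k$ increases, the supremum is the same over $u>t$, and \eqref{both} yields \eqref{A}. If $k\le d/p$, then \eqref{dil} and \eqref{Omweak} show that, for $u\ge t$,
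\[
\Omega_k(u,u^d)\lesssim(u/t)^k\,\Omega_k(t,u^d)
\lesssim(u/t)^ku^{-d/p}\omega_k(f,t)_{p,q}\le t^{-d/p}\omega_k(f,t)_{p,q}.
\]
Thus $t^{d/p}W_k(t)\lesssim\omega_k(f,t)_{p,q}$, and \eqref{both} yields \eqref{B}.

\medskip
\textsc{Case 2: $p=1$.}
Let $k\le d$ and $\omega=\omega_k(f,t)_1$. Multiplying \eqref{mix} with $q=\infty$ by $s$ and letting $s\to\infty$, we get
\begin{equation}\label{L1}
\|\Delta_{h_1}\cdots\Delta_{h_k}f\|_1\lesssim\omega,\qquad h_1,\dots,h_k\in[-t,t]^d.
\end{equation}
Averaging over the steps gives $\|(I-A_t)^kf\|_1\lesssim\omega$. Put $g=A_tf$. Then $f=(I-A_t)^kf+\sum_{m=0}^{k-1}(I-A_t)^mg$, whence
\begin{equation}\label{split}
f^{**}(s)\lesssim\frac{\omega}s+g^{**}(s).
\end{equation}

To estimate $g$, take $S\subset\{1,\dots,d\}$ with $\#S=k$ and let $D_S=\prod_{i\in S}\Delta_{te_i}$, where $e_i$ are the coordinate vectors. For $x\in\R^d$, the cubes
\[
Q_n=x+[0,t]^d+t\sum_{i\in S}n_ie_i,\qquad n\in\N_0^S,
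\]
do not overlap, so the numbers $\int_{Q_n}f$ are absolutely summable. Telescoping in each $n_i$ gives
\[
t^dg(x)=(-1)^k\sum_{n\in\N_0^S}\int_{Q_n}D_Sf .
\]
If $k=d$, this and \eqref{L1} show that $\|g\|_\infty\lesssim t^{-d}\omega$. Then \eqref{split} with $s=t^d$ is \eqref{C}.

Now let $k<d$. All the cubes $Q_n$ have the same projection $\pi_Sx+[0,t]^{d-k}$. Therefore $|g(x)|\le F_S(\pi_Sx)$, where
\[
F_S(z)=t^{-d}\int_{\{y:\ \pi_Sy\,\in\,z+[0,t]^{d-k}\}}|D_Sf(y)|\,dy,\qquad z\in\R^{d-k}.
\]
By Fubini's theorem and \eqref{L1}, $\|F_S\|_1=t^{-k}\|D_Sf\|_1\lesssim t^{-k}\omega$. The function $g$ is continuous and tends to zero at infinity, so $E_\lambda=\{|g|>\lambda\}$ is bounded and open for $\lambda>0$. Since $\pi_SE_\lambda\subset\{F_S>\lambda\}$, Lemma \ref{LWlem} gives
\[
\int_0^\infty|E_\lambda|^{1-k/d}\,d\lambda
\le\sum_{\#S=k}\int_0^\infty|\{F_S>\lambda\}|\,d\lambda
=\sum_{\#S=k}\|F_S\|_1\lesssim t^{-k}\omega .
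\]
By Fubini's theorem again,
\begin{align*}
\int_0^\infty s^{-k/d}g^{**}(s)\,ds&=\frac dk\int_0^\infty s^{-k/d}g^*(s)\,ds\\
&=\frac{d^2}{k(d-k)}\int_0^\infty|E_\lambda|^{1-k/d}\,d\lambda\lesssim t^{-k}\omega .
\end{align*}
Finally, $\int_{t^d}^\infty s^{-k/d-1}\,ds=\frac dk\,t^{-k}$. Multiplying \eqref{split} by $s^{-k/d}$ and integrating over $(t^d,\infty)$ now gives \eqref{D}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Emb}]
By \eqref{Hardy}, $(\Delta_h^kf)^{**}(u^d)\lesssim u^{-d/p}\omega_k(f,u)_{p,\infty}$ for $|h|\le u$. Insert this in \eqref{key} and let $t\to0$, noting that $f^{\#*}(0+)=\|f\|_{\BMO}$. The inequality passes from $C_0^\infty(\R^d)$ to its completion because $\BMO$ modulo constants is complete.
\end{proof}

\end{document}
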